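\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\co}{co}
\newcommand{\cco}{\overline{\co}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Lo}{Lo}
\DeclareMathOperator{\Hi}{Hi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[SCD spaces and countable $\pi$-bases]{Slicely countably determined
Banach spaces and countable $\pi$-bases of the weak topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

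\begin{document}

\begin{abstract}
We prove the following dichotomy for a separable real Banach space $X$:
\begin{enumerate}
\item If $X$ is slicely countably determined (SCD), then every bounded subset
of $X$, convex or not, has a countable $\pi$-base for the weak topology;
\item If $X$ is not SCD, then it has an equivalent norm whose unit ball is an
SCD set with no countable $\pi$-base for the weak topology.
\end{enumerate}
This answers the questions on $\pi$-bases posed by Avil\'es, Kadets, Mart\'in,
Mer\'i and Shepelska in 2010. It also shows that the class of SCD spaces is
invariant under weak homeomorphisms, linear or not.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a bounded convex subset $C$ of a Banach space is \emph{slicely
countably determined} (SCD) if there is a sequence $(S_n)$ of slices of $C$ such
that every slice of $C$ contains some $S_n$. A separable Banach space is an
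\emph{SCD space} if all its non-empty bounded convex subsets are SCD. These
notions were introduced by Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska
\cite{akmms}. The class of SCD spaces contains the separable spaces with the
Radon--Nikod\'ym property, more generally the separable strongly regular spaces,
and the separable spaces without copies of $\ell_1$. It contains no space with
the Daugavet property, so it excludes $C[0,1]$ and $L_1[0,1]$. It provides a
common setting for results on numerical index one and on the Daugavet equation
that had been proved separately for its subclasses.

The definition is a linear analogue of a classical topological one.

\begin{definition}
Let $A$ be a subset of a Banach space. A \emph{weak $\pi$-base} of $A$ is a
family $\mathcal V$ of non-empty relatively weakly open subsets of $A$ such that
every non-empty relatively weakly open subset of $A$ contains a member of
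$\mathcal V$.
\end{definition}

A bounded convex set with a countable weak $\pi$-base is SCD. This is how
separable spaces without copies of $\ell_1$ are treated in \cite{akmms}, the
$\pi$-base being supplied by a theorem of Todor\v{c}evi\'c on Rosenthal compacta
\cite{tod}. Countable weak $\pi$-bases are also found in \cite{akmms} under the
convex point of continuity property. The converse was left open, in the
following three forms \cite[Section~7]{akmms}.

\begin{enumerate}
\item[(Q1)] Does every bounded convex SCD set have a countable weak $\pi$-base?
\item[(Q2)] Does every bounded convex subset of an SCD space have a countable
weak $\pi$-base?
\item[(Q3)] If a compact subset $L$ of a locally convex space has a countable
$\pi$-base, does its closed convex hull $K$ have one? Is this so at least when
$L=\overline{\ext K}$?
\end{enumerate}

Kadets, P\'erez and Werner \cite{kpw} later showed that SCD sets are not stable
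under unions, intersections or sums. Very recently, L\~oo and Perreau \cite{lp}
proved that the binary tree space is not SCD, although it has an unconditional
basis (see also \cite{rr} for related work). They also found in that space an
SCD set with no countable weak $\pi$-base. This is the closest earlier result
that we know. However, their set is not convex and the ambient space is not SCD,
so it decides neither (Q1) nor (Q2).

These questions concern the gap between slices and weakly open sets. Cobollo et
al.\ \cite{taller} exploited that gap for a different purpose, namely to renorm
$L_\infty[0,1]$ with many Daugavet points and with small weakly open subsets of
the unit ball. Their construction, which develops that of \cite{blr}, has two
ingredients. The first is the summing tree of Argyros, Odell and Rosenthal
\cite{aor}, whose points are the sums $\sum_{\beta\preceq\alpha}e_\beta$ along
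the branches of a tree. A slice cannot avoid the new increments of the tree,
whereas an increment carrying weight $1/n$ has little effect. The second is to
place a convex set and its negative in a new unit ball, as opposite faces
separated by one functional.

The aim of this paper is to answer the three questions. If a set has no countable weak $\pi$-base, there are many
functionals which jump upwards on prescribed weakly open sets. To contradict the
SCD property, one must prevent them from jumping downwards elsewhere. We arrange
the jumps on a tree of height $n$ and average along its branches, obtaining
sums that resemble those of the summing tree. An unwanted
jump can then occur only where two branches split, and that node has weight
$1/n$. This gives a positive answer to (Q2), even for non-convex sets. The
second ingredient, applied to a convex body modelled on an example of
\cite{kpw}, gives a negative answer to (Q1) in every separable space which is
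not SCD. Our main result is the following.

\begin{thm}\label{thm:main}
For a separable Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is an SCD space;
\item Every bounded subset of $X$ has a countable weak $\pi$-base;
\item Every bounded convex subset of $X$ has a countable weak $\pi$-base;
\item Every bounded convex SCD subset of $X$ has a countable weak $\pi$-base;
\item Whenever the unit ball of an equivalent norm on $X$ is the closed convex
hull of its strongly exposed points, it has a countable weak $\pi$-base.
\end{enumerate}
Furthermore, let $C$ be a bounded convex subset of any Banach space. Then all
non-empty convex subsets of $C$ are SCD if and only if all subsets of $C$ have a
countable weak $\pi$-base.
\end{thm}

In particular, every bounded subset of a separable strongly regular space has a
countable weak $\pi$-base, while (Q1) fails for suitable unit balls in $C[0,1]$
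and in $L_1[0,1]$. Condition (2) does not refer to convexity or to slices, and
we deduce that the SCD property depends only on the topological space $(X,w)$
(Corollary~\ref{cor:homeo}). The answer to (Q3) is negative
(Corollary~\ref{cor:compact}).

\section{Notation and preliminary results}

All Banach spaces are real. We write $B_X$ for the closed unit ball of $X$,
$X^*$ for its dual, and $\co A$ and $\cco A$ for the convex hull and the closed
convex hull of $A\subset X$. The slices of a non-empty bounded set $C$ are the
sets
\[
S(C,f,\eps):=\{x\in C\colon f(x)>\sup f(C)-\eps\},\qquad f\in X^*,\ \eps>0.
\]
A point $x\in C$ is \emph{strongly exposed} by $f$ if $f(x)=\sup f(C)$ and the
diameter of $S(C,f,\eps)$ tends to $0$ with $\eps$. A family of non-empty
subsets of $C$ is \emph{determining} if every slice of $C$ contains one of its
members. We use the following facts from \cite[Sections~2 and~3]{akmms}.

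\begin{prop}\label{prop:known}
Let $C$ be a non-empty bounded convex subset of a Banach space $X$.
\begin{enumerate}
\item If $C$ is SCD, then it is separable.
\item If $C$ has a countable determining family of relatively weakly open sets,
then $C$ is SCD. In particular, this holds if $C$ has a countable weak
$\pi$-base.
\item If $C$ is separable and is the closed convex hull of its strongly exposed
points, then $C$ is SCD.
\item If $Y$ is a closed subspace of $X$ and both $Y$ and $X/Y$ are SCD spaces,
then so is $X$. Finite-dimensional spaces are SCD.
\end{enumerate}
\end{prop}

The next lemma is elementary, and we include its proof for completeness.

\begin{lem}\label{lem:ball}
A separable Banach space $Y$ which is not SCD has an equivalent norm whose unit
ball is not SCD.
\end{lem}

\begin{proof}
Let $C\subset Y$ be non-empty, bounded, convex and not SCD, and put
$C':=B_Y-C$. Then $B:=\overline{C+C'}$ is the unit ball of an equivalent norm.
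Suppose that the slices $S(B,f_n,\eps_n)$, $n\in\N$, are determining. Given
$g\in Y^*$ and $\eta>0$, choose $n$ with $S(B,f_n,\eps_n)\subset S(B,g,\eta)$,
and fix $c'\in S(C',f_n,\eps_n/2)$. For $c\in S(C,f_n,\eps_n/2)$ we have
$c+c'\in S(B,f_n,\eps_n)$, so
\[
g(c)+g(c')>\sup g(C)+\sup g(C')-\eta.
\]
Hence $c\in S(C,g,\eta)$. The slices $S(C,f_n,\eps_n/2)$ are therefore
determining for $C$, a contradiction.
\end{proof}

Every separable Banach space has an equivalent \emph{locally uniformly rotund}
(LUR) norm $\abs{\cdot}$, that is, one for which
$\frac12\abs{y_n}^2+\frac12\abs{y}^2-\abs{\frac{y_n+y}{2}}^2\to0$ implies
$y_n\to y$. This is Kadec's theorem, see \cite[Chapter~II]{dgz}. We use it to
build a dome over an arbitrary unit ball. The idea of an SCD body which is
rotund away from a non-SCD base comes from \cite{kpw}.

\begin{lem}\label{lem:dome}
Let $Y\neq\{0\}$ be a separable Banach space. There is a bounded continuous
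concave function $\varphi\colon B_Y\to[0,\infty)$ such that the set
\[
D:=\{(y,t)\in Y\oplus\R\colon y\in B_Y,\ 0\leq t\leq\varphi(y)\}
\]
has non-empty interior and is the closed convex hull of its strongly exposed
points.
\end{lem}

\begin{proof}
Take an equivalent LUR norm $\abs{\cdot}\leq\norm{\cdot}$. On $B_Y$, put
$u(y):=1-\norm{y}$, $v(y):=2-\abs{y}^2$ and
\[
\varphi:=\sqrt{uv}=\inf_{a>0}\tfrac12\left(au+v/a\right).
\]
This function is bounded, continuous and concave. Since $\varphi(0)>0$, the set
$D$ has non-empty interior.

Fix $y_0$ with $\norm{y_0}<1$. Let $t_0:=\varphi(y_0)$ and
$a:=\sqrt{v(y_0)/u(y_0)}$, so that $2t_0=au(y_0)+v(y_0)/a$. Let $p,q\in Y^*$ be
subgradients at $y_0$ of $\norm{\cdot}$ and of $\abs{\cdot}^2$, respectively,
and set
\[
R(y):=\abs{y}^2-\abs{y_0}^2-q(y-y_0)\geq0,\qquad
\Lambda(y,t):=2t+ap(y)+q(y)/a.
\]
For $(y,t)\in D$, the inequality $2t\leq au(y)+v(y)/a$ gives
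\[
\Lambda(y,t)\leq\Lambda(y_0,t_0)-R(y)/a.
\]
So if $(y_n,t_n)\in D$ and $\Lambda(y_n,t_n)\to\Lambda(y_0,t_0)$, then
\[
0\leq\tfrac12\abs{y_n}^2+\tfrac12\abs{y_0}^2-\abs{\tfrac{y_n+y_0}{2}}^2
=\tfrac12R(y_n)-R\left(\tfrac{y_n+y_0}{2}\right)\leq\tfrac12R(y_n)\to0.
\]
Thus $y_n\to y_0$, and then $t_n\to t_0$. Hence $\Lambda$ strongly exposes
$(y_0,t_0)$.

By continuity, the closed convex hull of these points contains the whole graph
of $\varphi$. As $\varphi$ vanishes on the unit sphere, it also contains
$B_Y\times\{0\}$, and so it equals $D$.
\end{proof}

We finish with the lemma on trees that we need. Let $\N^{<\omega}$ be
the set of finite sequences of positive integers. We write $\beta\preceq\alpha$
if $\beta$ is an initial segment of $\alpha$, and $\alpha|j$ for the initial
segment of length $j$. For $\beta\neq\emptyset$, we let $\beta^-$ be $\beta$
with its last term removed, and we call $\beta$ a \emph{successor} of $\beta^-$.
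A \emph{tree of height $n$} is a finite non-empty set $T\subset\N^{<\omega}$,
closed under initial segments, whose maximal elements (the \emph{leaves}) all
have length $n$.

\begin{lem}\label{lem:tree}
Let $T$ be a tree of height $n\geq1$ and let $\eps>0$. Let $z$ and $z_\beta$,
for $\beta\in T\setminus\{\emptyset\}$, be vectors in a Banach space. Suppose
that $\dist(z,\co\{z_\beta\colon\beta^-=\alpha\})<\eps$ for every $\alpha\in T$
which is not a leaf. Then
\[
\dist\Big(z,\ \co\Big\{\frac1n\sum_{j=1}^nz_{\alpha|j}\colon
\alpha\text{ is a leaf of }T\Big\}\Big)<\eps.
\]
\end{lem}

\begin{proof}
At each node which is not a leaf, fix convex coefficients witnessing the
hypothesis. Use them as transition probabilities to choose a random leaf
$\alpha$, starting from $\emptyset$. Conditioning on $\alpha|(j-1)$ gives
$\norm{z-\mathbb E\,z_{\alpha|j}}<\eps$ for $1\leq j\leq n$. Now average over
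$j$.
\end{proof}

\section{Main result}

This section is devoted to the proof of Theorem~\ref{thm:main}. We first show
that the convex hull of a bounded set with no countable weak $\pi$-base contains
a convex set which is not SCD.

Let $X$ be a separable Banach space, and let $A\subset X$ be a set of diameter
at most $1$ with no countable weak $\pi$-base. Open subsets of $A$ and
neighbourhoods in $A$ always refer to the relative weak topology. For $k\in\N$,
let $Q_k:=(B_{X^*},w^*)^k$. This is a compact metrizable space, and we write its
elements as $F=(F^1,\dots,F^k)$.

Fix a countable norm dense subset $A_0$ of $A$. By a \emph{parameter} we mean a
triple $(x_0,k,\theta)$ with $x_0\in A_0$, $k\in\N$ and
$\theta\in(0,1)\cap\mathbb Q$. Given a parameter, an open set $V\subset A$ and a
point $c\in V$, consider the closed set
\[
N(c,V):=\Big\{F\in Q_k\colon \max_{j\leq k}\abs{F^j(c-x_0)}\leq\theta
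\ \text{ and }\ \sup_{y\in V}F^1(y-x_0)\leq\theta\Big\}.
\]
The condition on $V$ involves only one functional and only one sign. The first
lemma shows that this is enough to detect the lack of a countable weak
$\pi$-base.

\begin{lem}\label{lem:onesided}
There is a parameter for which $Q_k$ is not covered by countably many sets
$N(c,V)$.
\end{lem}

\begin{proof}
Otherwise, choose a countable cover for each parameter. Let $\mathcal V$ consist
of all non-empty finite intersections of the sets $V$ used in these covers. This
family is countable, so some non-empty open set $U\subset A$ contains no member
of $\mathcal V$. Choose $u\in U$, $g_1,\dots,g_m\in B_{X^*}$ and $r\in(0,1)$
such that
\[
\{x\in A\colon g_l(x-u)\leq2r\text{ for all }l\leq m\}\subset U.
\]
Put $U_0:=\{x\in A\colon g_l(x-u)<r\text{ for all }l\leq m\}$, which is a
non-empty open set.

Let $O_l$ be the union of the members of $\mathcal V$ on which
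$g_l(\cdot-u)\leq2r$. If the sets $O_1,\dots,O_m$ had a common point,
intersecting $m$ such members would give a member of $\mathcal V$ inside $U$. So
$\bigcap_lO_l=\emptyset$, and the open sets $O_l\cap U_0$ cannot all be dense in
$U_0$. Fix $l$ and a non-empty open set $U_1\subset U_0\setminus O_l$.

Pick $x_0\in A_0\cap U_1$, then $F^2,\dots,F^k\in B_{X^*}$ and a rational
$\theta\in(0,r)$ such that
\[
\{x\in A\colon\abs{F^j(x-x_0)}\leq\theta\text{ for }2\leq j\leq k\}\subset U_1.
\]
Put $F^1:=g_l$. Then $F$ belongs to a set $N(c,V)$ of the cover chosen for
$(x_0,k,\theta)$. It follows that $c\in U_1$ and that, for $y\in V$,
\[
g_l(y-u)\leq\theta+g_l(x_0-u)<2r.
\]
Hence $c\in V\subset O_l$, which contradicts $U_1\cap O_l=\emptyset$.
\end{proof}

Fix a parameter as in Lemma~\ref{lem:onesided}. After translating $A$, we may
assume that $x_0=0$, so that $0\in A\subset B_X$. For $F\in Q_k$, define the
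disjoint sets
\[
\Lo(F):=\Big\{x\in A\colon\max_{j\leq k}\abs{F^j(x)}<\theta\Big\},\qquad
\Hi(F):=\{x\in A\colon F^1(x)>\theta\}.
\]
Their points are called \emph{$F$-low} and \emph{$F$-high}, respectively. Each
of these two conditions is open in $x$ for fixed $F$, and open in $F$ for fixed
$x$. The next lemma uses the standard kernel of a $\sigma$-ideal generated by
closed sets (cf.\ \cite{sol}).

\begin{lem}\label{lem:kernel}
There is a non-empty compact set $\mathcal F\subset Q_k$ with the following
property. Let $F\in\mathcal F$, let $P$ be a neighbourhood of $F$ in $Q_k$, let
$c_1,\dots,c_r$ be $F$-low, and let $V_i$ be an open neighbourhood of $c_i$ in
$A$ for each $i$. Then there is $G\in P\cap\mathcal F$ such that every $V_i$
contains a $G$-high point.
\end{lem}

\begin{proof}
Call a subset of $Q_k$ \emph{small} if it is covered by countably many sets
$N(c,V)$. By the Lindel\"of property, the union of all small open sets is small.
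Its complement $\mathcal F$ is compact, and it is non-empty by
Lemma~\ref{lem:onesided}.

Given the data in the statement, we may assume that $P$ is open and that every
$c_i$ is $G$-low for all $G\in P$. The set $P$ is not small, since it meets
$\mathcal F$. So there is $G\in P$ outside the small set
$(Q_k\setminus\mathcal F)\cup\bigcup_iN(c_i,V_i)$. As $c_i$ is $G$-low and
$G\notin N(c_i,V_i)$, we have $\sup G^1(V_i)>\theta$.
\end{proof}

Since $A$ need not be convex, we keep track of convex combinations through
measures. From now on, a \emph{measure} is a finitely supported probability
measure $\mu$ on $A$, and $b(\mu)\in\co A$ is its barycentre. Put
$\gamma:=\theta/4$. Since $A\subset B_X$,
\begin{equation}\label{eq:high}
\mu(\Hi(F))>1-\gamma\quad\Longrightarrow\quad
F^1(b(\mu))>(1-\gamma)\theta-\gamma>\theta/2.
\end{equation}
Let $\mathcal M$ be a finite set of measures and let $\Phi$ be a finite subset
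of $\mathcal F$. We say that $(\mathcal M,\Phi)$ is \emph{admissible} if
\[
\mu\big(\Lo(F)\cup\Hi(F)\big)>1-\gamma\qquad
\text{for all }\mu\in\mathcal M\text{ and }F\in\Phi.
\]
The following extension lemma is the main step, and it is here that the
tree is used.

\begin{lem}\label{lem:extension}
Let $(\mathcal M,\Phi)$ be admissible, let $\mu\in\mathcal M$ and $F\in\Phi$,
let $P$ be an open neighbourhood of $F$, and let $\eps>0$. Then there is a
finite family of pairs $(\mu_\alpha,G_\alpha)$, where $\mu_\alpha$ is a measure
and $G_\alpha\in P\cap\mathcal F$, such that:
\begin{enumerate}
\item $\dist(b(\mu),\co\{b(\mu_\alpha)\}_\alpha)<\eps$;
\item $\mu_\alpha(\Hi(G_\alpha))>1-\gamma$ for every $\alpha$;
\item $(\mathcal M\cup\{\mu_\alpha\}_\alpha,\ \Phi\cup\{G_\alpha\}_\alpha)$ is
admissible.
\end{enumerate}
\end{lem}

\begin{proof}
If $\mu$ has no $F$-low atom, the single pair $(\mu,F)$ works. Otherwise, write
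\[
\mu=\sum_{i=1}^r\lambda_i\delta_{c_i}+\sigma,
\]
where $c_1,\dots,c_r$ are the $F$-low atoms and $\sigma$ is the restriction of
$\mu$ to $A\setminus\Lo(F)$. By admissibility,
\[
m:=\sum_{i=1}^r\lambda_i+\sigma(\Hi(F))>1-\gamma.
\]
Choose $n\in\N$ with $(1-1/n)m>1-\gamma$.

\smallskip
\textbf{Step 1. The tree.} We construct a tree $T$ of height $n$, elements
$G_\beta\in P\cap\mathcal F$ for $\beta\in T$, and points
$y_{\beta,1},\dots,y_{\beta,r}\in A$ for $\beta\in T\setminus\{\emptyset\}$. To
these points we associate the measure
\[
\nu_\beta:=\sum_{i=1}^r\lambda_i\delta_{y_{\beta,i}}+\sigma.
\]
We start with the root and $G_\emptyset:=F$. In each round we take one node
$\alpha$ of length less than $n$ which has no successors yet, and we create all
its successors, finitely many, at once. The process therefore ends after
finitely many rounds.

At the start of a round, let $\Psi$ consist of $\Phi$ and of all the $G_\beta$
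created so far. Let $Z$ consist of the atoms of the measures in $\mathcal M$ and
of all the $y_{\beta,i}$ created so far. Both sets are finite. We require that
the successors $\beta$ of $\alpha$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] For $G\in\Psi$ and $i\leq r$, if $c_i$ is $G$-low (resp.\ $G$-high),
then so is $y_{\beta,i}$;
\item[(b)] Every $G_\alpha$-low (resp.\ $G_\alpha$-high) point of $Z$ is
$G_\beta$-low (resp.\ $G_\beta$-high);
\item[(c)] The points $y_{\beta,1},\dots,y_{\beta,r}$ are $G_\beta$-high;
\item[(d)] $\dist(b(\mu),\co\{b(\nu_\beta)\colon\beta^-=\alpha\})<\eps$.
\end{enumerate}

Let us check that this can be done. By (b) in the earlier rounds, all the $c_i$
are $G_\alpha$-low. Condition (a) holds when each $y_{\beta,i}$ lies in a
suitable open neighbourhood $V_i$ of $c_i$. Condition (b) holds when $G_\beta$
lies in a suitable open neighbourhood $P'\subset P$ of $G_\alpha$. Consider all
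tuples $(G,y_1,\dots,y_r)$ with $G\in P'\cap\mathcal F$ and
$y_i\in V_i\cap\Hi(G)$. By Lemma~\ref{lem:kernel}, there are such tuples with
each $y_i$ in any prescribed neighbourhood of $c_i$. Hence $b(\mu)$ is in the
weak closure of the set of the corresponding vectors
$\sum_i\lambda_iy_i+\int x\,d\sigma(x)$. By Mazur's theorem, finitely many of
these tuples satisfy (d). We assign them to the successors of $\alpha$.

\smallskip
\textbf{Step 2. The effect of one branch on the other nodes.} Let $\alpha$ be a
leaf, let $\beta\in T\setminus\{\emptyset\}$ and let $i\leq r$. We claim that
\begin{align}
\beta\preceq\alpha\quad&\Longrightarrow\quad y_{\beta,i}\in\Hi(G_\alpha),
\label{eq:on}\\
\beta^-\not\preceq\alpha\quad&\Longrightarrow\quad y_{\beta,i}\in\Lo(G_\alpha).
\label{eq:off}
\end{align}
For \eqref{eq:on}, use (c) at $\beta$, and then (b) along the branch from
$\beta$ to $\alpha$.

For \eqref{eq:off}, note that the nodes created in the same round as $\beta$ are
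the successors of $\beta^-$, and none of them is an initial segment of $\alpha$.
Let $\alpha'$ be the longest initial segment of $\alpha$ created before that
round; it may be the root. Since $c_i$ is $G_{\alpha'}$-low, (a) shows that
$y_{\beta,i}$ is $G_{\alpha'}$-low. The longer initial segments of $\alpha$ are
created in later rounds, when $y_{\beta,i}$ already belongs to $Z$. So (b) shows
that $y_{\beta,i}$ is $G_\alpha$-low.

Applying (b) along the whole branch, we also get
\begin{equation}\label{eq:old}
x\in\Lo(F)\Longrightarrow x\in\Lo(G_\alpha)\qquad\text{and}\qquad
x\in\Hi(F)\Longrightarrow x\in\Hi(G_\alpha)
\end{equation}
for every atom $x$ of a measure in $\mathcal M$.

\smallskip
\textbf{Step 3. Averaging along branches.} For each leaf $\alpha$, put
\[
\mu_\alpha:=\frac1n\sum_{j=1}^n\nu_{\alpha|j}.
\]
We show that the pairs $(\mu_\alpha,G_\alpha)$, indexed by the leaves, have the
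required properties. Property (1) follows from (d) and Lemma~\ref{lem:tree}. By
\eqref{eq:on} and \eqref{eq:old}, we have $\mu_\alpha(\Hi(G_\alpha))\geq m$,
which gives (2). For (3), there are three kinds of new pairs.

\emph{Case 1: an old measure and a new $G_\alpha$.} By \eqref{eq:old}, the
measure gives at least as much mass to $\Lo(G_\alpha)\cup\Hi(G_\alpha)$ as to
$\Lo(F)\cup\Hi(F)$.

\emph{Case 2: a new measure and an old $G\in\Phi$.} By (a), each $\nu_\beta$
gives at least as much mass to $\Lo(G)\cup\Hi(G)$ as $\mu$ does. The same then
holds for each $\mu_\alpha$.

\emph{Case 3: a new measure $\mu_{\alpha'}$ and a new $G_\alpha$.} Among the
nodes $\beta=\alpha'|j$, $1\leq j\leq n$, at most one satisfies neither
$\beta\preceq\alpha$ nor $\beta^-\not\preceq\alpha$, namely the first one which
is not an initial segment of $\alpha$. For each of the others, \eqref{eq:on},
\eqref{eq:off} and \eqref{eq:old} give
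$\nu_\beta(\Lo(G_\alpha)\cup\Hi(G_\alpha))\geq m$. Therefore
\[
\mu_{\alpha'}\big(\Lo(G_\alpha)\cup\Hi(G_\alpha)\big)\geq(1-1/n)m>1-\gamma.
\qedhere
\]
\end{proof}

We can now prove the positive half of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:positive}
Let $A$ be a bounded subset of a Banach space. If $A$ has no countable weak
$\pi$-base, then $\co A$ has a non-empty convex subset which is not SCD.
\end{prop}

\begin{proof}
If $A$ is not separable, then $\co A$ itself is not SCD, by
Proposition~\ref{prop:known}(1). Otherwise, we pass to the closed linear span of
$A$, rescale and translate, and we are in the setting fixed above. Choose a
metric for $Q_k$.

We define increasing admissible pairs $(\mathcal M_s,\Phi_s)$, $s\geq0$. Let
$\mathcal M_0:=\{\delta_0\}$, and let $\Phi_0$ consist of one element of
$\mathcal F$. This pair is admissible because $0$ is $F$-low for every $F$. To
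obtain $(\mathcal M_s,\Phi_s)$, run through the finitely many
$(\mu,F)\in\mathcal M_{s-1}\times\Phi_{s-1}$. For each of them, enlarge the
current admissible pair by Lemma~\ref{lem:extension}, with $\eps=1/s$ and with
$P$ the open ball of radius $1/s$ about $F$. Put
\[
C:=\co\Big\{b(\mu)\colon\mu\in\bigcup_s\mathcal M_s\Big\},\qquad
\mathcal G:=\overline{\bigcup_s\Phi_s}.
\]
Then $0\in C\subset\co A$, and $\mathcal G$ is a non-empty compact metric space.

Let $S=\{x\in C\colon f(x)>a\}$ be a slice of $C$. We claim that the open set
\[
\mathcal O_S:=\{G\in\mathcal G\colon G^1(x)>\theta/2\text{ for some }x\in S\}
\]
is dense in $\mathcal G$. Since $S$ is a slice, it contains one of the
generating points $b(\mu)$. Let $F\in\bigcup_s\Phi_s$. For all large $s$, we
have $(\mu,F)\in\mathcal M_{s-1}\times\Phi_{s-1}$ and $f(b(\mu))-\norm{f}/s>a$.
Consider the pairs $(\mu_\alpha,G_\alpha)$ added for $(\mu,F)$ at stage $s$. By
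Lemma~\ref{lem:extension}(1), some $b(\mu_\alpha)$ belongs to $S$. By
Lemma~\ref{lem:extension}(2) and \eqref{eq:high}, the corresponding $G_\alpha$
belongs to $\mathcal O_S$. It lies within $1/s$ of $F$, which proves the claim.

Now let $(S_n)$ be any sequence of slices of $C$. By Baire's theorem, there is
$G\in\bigcap_n\mathcal O_{S_n}$. The set $\{x\in C\colon G^1(x)<\theta/2\}$
contains $0$, so it is a slice of $C$, and it contains no $S_n$. Hence $C$ is
not SCD.
\end{proof}

We turn to the renorming. As in \cite{blr,taller}, the new unit ball has a
prescribed set and its negative as opposite faces, and a functional $E_0$
determines the weights in a convex combination of the two. The points of these
faces make the ball SCD. The obstruction to a countable weak $\pi$-base lies
halfway between them.

\begin{prop}\label{prop:renorming}
Let $X$ be a separable Banach space which is not SCD. Then $X$ has an equivalent
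norm whose unit ball $B$ is the closed convex hull of its strongly exposed
points and has no countable weak $\pi$-base.
\end{prop}

\begin{proof}
Write $X=Y\oplus\R\oplus\R$, where $Y$ is a closed subspace of codimension two.
By Proposition~\ref{prop:known}(4), $Y$ is not SCD. By Lemma~\ref{lem:ball}, we
may renorm $Y$ so that $B_Y$ is not SCD. Let $D\subset Y\oplus\R$ be given by
Lemma~\ref{lem:dome}, let $E_0(y,t,r):=r$, and put
\[
D_1:=D\times\{1\},\qquad B:=\cco(D_1\cup-D_1).
\]
The set $B$ is closed, bounded, convex and symmetric. It has non-empty interior
because $D$ has non-empty interior in $Y\oplus\R$. So it is the unit ball of an
equivalent norm on $X$.

Suppose that $\Lambda$ strongly exposes a point $d$ of $D$. Take
$M>\sup_D\abs{\Lambda}$, and let $\Lambda'(y,t,r):=\Lambda(y,t)+Mr$. This
functional is negative on $-D_1$, and its maximum on $D_1$ is $\Lambda(d)+M>0$.
Let $x_n=\lambda_na_n-(1-\lambda_n)a_n'$, with $a_n,a_n'\in D_1$ and
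$\lambda_n\in[0,1]$, and assume that $\Lambda'(x_n)\to\Lambda(d)+M$. Then
$\lambda_n\to1$ and $a_n\to(d,1)$, so $x_n\to(d,1)$. By density, $\Lambda'$
strongly exposes $(d,1)$ in $B$. By Lemma~\ref{lem:dome} and symmetry, $B$ is
the closed convex hull of its strongly exposed points.

Assume that $B$ has a countable weak $\pi$-base. Let $\mathcal V$ be the family
of its members which are contained in $\{\abs{E_0}<1/2\}$. By density, each
$V\in\mathcal V$ contains a point
\[
x=\lambda(y,t,1)-(1-\lambda)(y',t',1),\qquad (y,t),(y',t')\in D,\quad
\lambda\in[0,1].
\]
Evaluating $E_0$ gives $1/4<\lambda<3/4$. We may decrease $t$ and $t'$ while
keeping $\lambda t-(1-\lambda)t'$ fixed, until one of them vanishes. This does
not change $x$, and both points stay in $D$. For $z\in B_Y$, define
\[
J_V(z):=
\begin{cases}
\lambda(z,0,1)-(1-\lambda)(y',t',1)&\text{if }t=0,\\
\lambda(y,t,1)-(1-\lambda)(-z,0,1)&\text{if }t>0\text{ and }t'=0.
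\end{cases}
\]
The map $J_V\colon B_Y\to B$ is weakly continuous and takes the value $x$. Hence
$W_V:=J_V^{-1}(V)$ is a non-empty relatively weakly open subset of $B_Y$. In
both cases, the $Y$-coordinate of $J_V(z)$ has the form $\rho z+(1-\rho)w$,
where $\rho\in(1/4,3/4)$ and $w\in B_Y$ do not depend on $z$.

Let $g\in Y^*$ have norm one, and let $\eps>0$. Since
$B_Y\times\{0\}\times\{0\}\subset B$, the relatively weakly open set
\[
\{(y,t,r)\in B\colon\abs{r}<1/2,\ g(y)>1-\eps/4\}
\]
is non-empty. So it contains some $V\in\mathcal V$. For $z\in W_V$ we get
$\rho g(z)+1-\rho>1-\eps/4$, and thus $g(z)>1-\eps$. This shows that the
countable family $\{W_V\colon V\in\mathcal V\}$ is determining for $B_Y$. By
Proposition~\ref{prop:known}(2), $B_Y$ is SCD, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:positive} gives (1)$\Rightarrow$(2). The implications
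(2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial, and (4)$\Rightarrow$(5) follows
from Proposition~\ref{prop:known}(3). Proposition~\ref{prop:renorming} gives
(5)$\Rightarrow$(1). The last assertion follows from
Proposition~\ref{prop:positive} and Proposition~\ref{prop:known}(2).
\end{proof}

We close with the two consequences announced in the introduction.

\begin{cor}\label{cor:homeo}
Let $X$ be a Banach space and let $Y$ be an SCD space. If $(B_X,w)$ is
homeomorphic to a subset of $(Y,w)$, then $X$ is an SCD space. In particular,
this holds if $(X,w)$ and $(Y,w)$ are homeomorphic.
\end{cor}

\begin{proof}
Let $h\colon(B_X,w)\to(Y,w)$ be a homeomorphic embedding. The sets
$h^{-1}(nB_Y)$, $n\in\N$, are norm closed and cover $B_X$. By Baire's theorem,
one of them contains a ball of $X$. Hence every bounded subset of $X$ is weakly
homeomorphic to a bounded subset of $Y$, and so it has a countable weak
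$\pi$-base by Theorem~\ref{thm:main}. By parts (1) and (2) of
Proposition~\ref{prop:known}, $X$ is separable and SCD.
\end{proof}

\begin{cor}\label{cor:compact}
There is a compact convex subset $K$ of a locally convex space such that
$\overline{\ext K}$ has a countable $\pi$-base and $K$ has none.
\end{cor}

\begin{proof}
Let $X$ be $C[0,1]$ with the norm given by Proposition~\ref{prop:renorming}, and
let $K:=(B_{X^{**}},w^*)$. Since $B_X$ is dense in $K$, a countable $\pi$-base
of $K$ would restrict to a countable weak $\pi$-base of $B_X$. So $K$ has none.

Let $E$ be a countable norm dense subset of the set of strongly exposed points
of $B_X$, and let $L$ be its closure in $K$. By Goldstine's theorem and the
weak$^*$ lower semicontinuity of the norm, each $e\in E$ lies, for every
$n\in\N$, in a weak$^*$ open slice $S_{e,n}$ of $K$ of diameter less than $1/n$.
In particular, $E\subset\ext K$. Since $K$ is the weak$^*$ closed convex hull of
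$E$, Milman's theorem gives $L=\overline{\ext K}$. Finally, every non-empty open
subset of $L$ contains some $e\in E$, and hence contains $S_{e,n}\cap L$ for
large $n$. So the sets $S_{e,n}\cap L$ form a countable $\pi$-base of $L$.
\end{proof}

\end{document}
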